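# A short proof of the weak continuity of null Lagrangians at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kałamajska, Krömer and Kružík proved that null Lagrangians at the boundary are sequentially continuous from weak $W^{1,p}(\Omega)$ to the weak\* topology of measures on $\overline\Omega$, and that nonnegative sequences converge weakly in $L^1(\Omega)$. Their proof rests on the characterization of DiPerna–Majda measures generated by gradients. We prove the full theorem directly from the definition, with two short lemmas. As a by-product, we answer their question on $L\log L$ integrability up to a flat part of the boundary.

## 1. The theorem and its known proofs

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set with $C^1$ boundary and outer unit normal $\varrho$.

A continuous function $N:\mathbb R^{m\times n}\to\mathbb R$ is a *null Lagrangian* if
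$$\int_D\big[N(F+\nabla w)-N(F)\big]\,dy=0$$
for every matrix $F$, every ball $D$ and every Lipschitz map $w$ vanishing on $\partial D$. It is a *null Lagrangian at the boundary* with normal $\nu$ if for every $F$ there is $q\in\mathbb R^m$ such that
$$\int_D\big[N(F+\nabla w)-N(F)\big]\,dy=\int_\Gamma q\cdot w\,dS$$
whenever $D$ is a half-ball whose flat face $\Gamma$ has outer normal $\nu$, and $w$ is Lipschitz and vanishes on $\partial D\setminus\Gamma$. (In [KKK] this identity is required on more domains. We need only half-balls.)

It is classical that such functions are polynomials. A short proof is recalled in Remark 2.

**Theorem** ([KKK, Theorem 3.1]). *Let $f:\overline\Omega\times\mathbb R^{m\times n}\to\mathbb R$ be continuous. Assume that $f(x,\cdot)$ is a null Lagrangian for $x\in\Omega$, and a null Lagrangian at the boundary with normal $\varrho(x)$ for $x\in\partial\Omega$. Let $1<p<\infty$ satisfy $p\ge\deg f(x,\cdot)$ for all $x\in\overline\Omega$. Let $u_k\rightharpoonup u$ in $W^{1,p}(\Omega;\mathbb R^m)$, and put $h_k=f(\cdot,\nabla u_k)$ and $h=f(\cdot,\nabla u)$.*

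**(a)** *For every $\varphi\in C(\overline\Omega)$, $\int_\Omega\varphi h_k\,dx\to\int_\Omega\varphi h\,dx$.*

**(b)** *If $h_k\ge0$ a.e. for every $k$, then $h_k\rightharpoonup h$ in $L^1(\Omega)$.*

Part (b) is the statement of Theorem 3.1 in [KKK]. Part (a) is announced in the abstract of that paper and obtained in the proof.

### Previous work

For minors in the interior, (a) is the classical theorem of Reshetnyak and Ball (see [B]), and (b) is due to Müller [M]. Kružík [K] proved the theorem for $a(x)\cdot[\operatorname{Cof}F]\varrho(x)$ in dimension three.

The general proof in [KKK] uses:

- Sprenger's classification of null Lagrangians at the boundary [Sp];
- Kružík's characterization, up to the boundary, of DiPerna–Majda measures generated by gradients [K], which builds on [KaK] and on the decomposition lemma of [FMP];
- an extension of that characterization to $x$-dependent test functions;
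- a criterion for weak $L^1$ compactness in terms of these measures.

A more general characterization of the measures is given in [KrK]. Part (a) can also be approached by applying Krömer's characterization of weak lower semicontinuity [Kr] to $\pm\varphi f$. Both routes again pass through a general theory of oscillating and concentrating sequences. See [BK] for a survey. I know of no earlier direct proof of the full theorem.

Schiffer [Sc] recently proved Müller-type estimates by Lipschitz truncation, for $x$-independent integrands and compactly supported maps. Those estimates do not cover the theorem. Here the boundary values are free, and freezing the coefficients does not preserve the sign condition.

### What is new

The contribution is the proof in Sections 2 and 3. It uses no Young or DiPerna–Majda measures, decomposition lemma, lower semicontinuity theorem or classification by minors. It does not assume the interior case. It rests on two observations.

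1. Each Taylor term of $f$ of order $s\ge2$ integrates to zero on test gradients. Since the term is homogeneous, a partition of unity with $\sum_j\eta_j^s=1$ localizes it exactly. This handles oscillation and concentration together, in the interior and at the boundary.
2. Part (b) follows by applying (a) twice, to $u_k$ and to a Lipschitz truncation of $u_k$. The truncation is given by an explicit average.

Apart from basic measure theory and Sobolev calculus (density, extension and the chain rule), we use three textbook results:

- **Rellich:** the embedding $W^{1,s}(\Omega)\subset L^s(\Omega)$ is compact.
- **Hardy–Littlewood:** the maximal operator is bounded on $L^p(\mathbb R^n)$ for $p>1$.
- **Dunford–Pettis:** a bounded equi-integrable sequence in $L^1(\Omega)$ has a weakly convergent subsequence.

The individual devices have precedents. The localization imitates the usual proof of Gårding's inequality, and the boundary chart is used as in [BM, K]. Lipschitz truncation goes back to Liu and to Acerbi and Fusco [AF]. Averaging over a variable radius appears, for example, in [SU]. Choosing a good truncation level by pigeonholing is familiar from [DMS], and [Sc] combines truncation with a sign condition.

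## 2. Proof of (a)

For $a\in\overline\Omega$ put
$$H_a=\mathbb R^n\quad(a\in\Omega),\qquad H_a=\{y:(y-a)\cdot\varrho(a)<0\}\quad(a\in\partial\Omega).$$
Taking large balls or half-balls in the definitions shows that, for all $a\in\overline\Omega$ and all $F$,
$$w\longmapsto\int_{H_a}\big[f(a,F+\nabla w(y))-f(a,F)\big]\,dy\quad\text{is linear on }C_c^1(\mathbb R^n;\mathbb R^m).\tag{1}$$

The coefficients of $f(x,\cdot)$ are continuous on $\overline\Omega$. Indeed, by interpolation they are fixed linear combinations of finitely many values $f(x,F_i)$. In particular, $|f(x,F)|\le C(1+|F|^p)$.

If $P(x,Z)$ is a polynomial in $Z$ with bounded measurable coefficients and degree at most $r$, where $r\ge1$, then
$$|P(x,Z)-P(x,Z')|\le C(1+|Z|+|Z'|)^{r-1}|Z-Z'|.$$
So, by Hölder's inequality,
$$Z\longmapsto\int_\Omega P(x,Z(x))\,dx\quad\text{is Lipschitz on bounded subsets of }L^r(\Omega).\tag{2}$$

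**Lemma 1.** *Let $g(x,G)$ be a homogeneous polynomial of degree $s\ge2$ in $G$, with coefficients in $C(\overline\Omega)$. Suppose that*
$$\int_{H_a}g(a,\nabla w(y))\,dy=0\qquad\text{for all }a\in\overline\Omega,\ w\in C_c^1(\mathbb R^n;\mathbb R^m).$$
*If $w_k\rightharpoonup0$ in $W^{1,s}(\Omega;\mathbb R^m)$, then $\int_\Omega g(x,\nabla w_k)\,dx\to0$.*

*Proof.* Fix $\varepsilon>0$. We first show that every $a\in\overline\Omega$ has an open neighbourhood $U\subset\mathbb R^n$ such that
$$\Big|\int_\Omega g(x,\nabla w)\,dx\Big|\le\varepsilon\int_\Omega|\nabla w|^s\,dx\qquad\text{for all }w\in C_c^1(U;\mathbb R^m).\tag{3}$$

There is a $C^1$ diffeomorphism $\Phi:V\to U$ between neighbourhoods of $a$ with
$$\Phi(V\cap H_a)=U\cap\Omega,\qquad\Phi(a)=a,\qquad\nabla\Phi(a)=\mathrm{Id},\qquad\det\nabla\Phi\equiv1.$$
For $a\in\Omega$, take the identity. For $a\in\partial\Omega$, use orthonormal coordinates in which $a=0$ and $\varrho(a)=e_n$. Locally $\Omega=\{x_n<\gamma(x')\}$ with $\gamma(0)=0$ and $\nabla\gamma(0)=0$, and we take $\Phi(y)=y+\gamma(y')e_n$.

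Put $Q=(\nabla\Phi)\circ\Phi^{-1}$. Applying the hypothesis to $w\circ\Phi$ and changing variables gives
$$\int_{U\cap\Omega}g\big(a,\nabla w(x)Q(x)\big)\,dx=0.$$
The polynomial $G\mapsto g(x,G)-g(a,GQ(x))$ is $s$-homogeneous, and its coefficients tend to $0$ as $x\to a$. After shrinking $U$, its modulus is at most $\varepsilon|G|^s$ for $x\in U\cap\Omega$. This proves (3).

Cover $\overline\Omega$ by finitely many such sets $U_j$, and choose $0\le\eta_j\in C_c^\infty(U_j)$ with
$$\sum_j\eta_j^s=1\quad\text{on }\overline\Omega.$$
To obtain them, divide an ordinary partition of unity $(\zeta_j)$ by $(\sum_i\zeta_i^s)^{1/s}$ near $\overline\Omega$, and cut off away from $\overline\Omega$.

By density and (2), we may assume that $w_k\in C^1(\mathbb R^n;\mathbb R^m)$. By Rellich's theorem,
$$\nabla(\eta_jw_k)-\eta_j\nabla w_k=w_k\otimes\nabla\eta_j\to0\quad\text{in }L^s(\Omega).$$
Homogeneity and (2) therefore give
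$$\int_\Omega g(x,\nabla w_k)=\sum_j\int_\Omega g(x,\eta_j\nabla w_k)=\sum_j\int_\Omega g\big(x,\nabla(\eta_jw_k)\big)+o(1).$$
By (3), the modulus of the last sum is at most
$$\varepsilon\sum_j\int_\Omega|\nabla(\eta_jw_k)|^s=\varepsilon\int_\Omega|\nabla w_k|^s+o(1).$$
Let $k\to\infty$ and then $\varepsilon\to0$. ∎

**Proof of (a).** The integrand $\varphi f$ satisfies the same hypotheses as $f$, so we may take $\varphi=1$. Expand
$$f(x,F+G)=f(x,F)+D_Ff(x,F)\cdot G+\sum_{2\le s\le p}f_s(x,F,G),$$
where $f_s$ is homogeneous of degree $s$ in $G$. Each $f_s$ is a polynomial of total degree at most $p$ in $(F,G)$, with coefficients in $C(\overline\Omega)$. Replacing $w$ by $tw$ in (1) and comparing powers of $t$ yields
$$\int_{H_a}f_s(a,F,\nabla w(y))\,dy=0\qquad(s\ge2).\tag{4}$$

Put $w_k=u_k-u$. Insert $F=\nabla u$ and $G=\nabla w_k$ in the expansion, and integrate over $\Omega$. The first term gives $\int_\Omega h$. The second tends to $0$, because $D_Ff(\cdot,\nabla u)\in L^{p/(p-1)}$ and $\nabla w_k\rightharpoonup0$ in $L^p$.

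For $2\le s\le p$ and $A\in C(\overline\Omega;\mathbb R^{m\times n})$, identity (4) lets us apply Lemma 1 to $g(x,G)=f_s(x,A(x),G)$. Hence
$$\int_\Omega f_s(x,A(x),\nabla w_k)\,dx\to0.$$
By (2), these integrals are Lipschitz in $A$ on bounded subsets of $L^p$, uniformly in $k$. Continuous functions are dense in $L^p$, so the limit is also $0$ for $A=\nabla u$. ∎

## 3. Proof of (b)

For $u\in W^{1,p}(\mathbb R^n;\mathbb R^m)$ let
$$M_u(x)=\sup_{B\ni x}\frac1{|B|}\int_B|\nabla u|,$$
where $B$ ranges over open balls. The sets $\{M_u>\lambda\}$ are open, $|\nabla u|\le M_u$ a.e., and the maximal theorem gives
$$\int_0^\infty\lambda^p\,|\{M_u>\lambda\}|\,\frac{d\lambda}\lambda=\frac1p\|M_u\|_p^p\le C\|\nabla u\|_p^p.\tag{5}$$

**Lemma 2** (Lipschitz truncation). *Let $\lambda>0$ and $E=\{M_u>\lambda\}$. There is $v\in W^{1,p}(\mathbb R^n;\mathbb R^m)$ such that $v=u$ and $\nabla v=\nabla u$ a.e. outside $E$, and*
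$$|\nabla v|\le C\lambda\ \text{ a.e.},\qquad\|v\|_{W^{1,p}}\le C\|u\|_{W^{1,p}},$$
*with $C$ independent of $u$ and $\lambda$.*

*Proof.* The set $E$ has finite measure, so $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus E)$ is finite and $1$-Lipschitz. With $B=B(0,\tfrac12)$, define
$$v(x)=\frac1{|B|}\int_Bu\big(x+\delta(x)z\big)\,dz.$$
For $z\in B$, the map $x\mapsto x+\delta(x)z$ is the identity plus a $\frac12$-Lipschitz map. It is therefore a bijection of $\mathbb R^n$, and both it and its inverse are $2$-Lipschitz. The chain rule and Fubini's theorem give $\|v\|_{W^{1,p}}\le C\|u\|_{W^{1,p}}$ and
$$|\nabla v(x)|\le\frac2{|B|}\int_B\big|\nabla u\big(x+\delta(x)z\big)\big|\,dz\quad\text{a.e.}$$

For $x\in E$, the right side is twice the mean of $|\nabla u|$ over $B(x,\delta(x)/2)$. The larger ball $B(x,2\delta(x))$ contains a point outside $E$, so the mean over that ball is at most $\lambda$. Thus $|\nabla v|\le2\cdot4^n\lambda$ a.e. in $E$.

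Outside $E$ we have $\delta=0$, so $v=u$. Hence $\nabla v=\nabla u$ and $|\nabla v|\le M_u\le\lambda$ a.e. there. ∎

**Proof of (b).** The sequence $(h_k)$ is bounded in $L^1$. By (a) and the Dunford–Pettis theorem, it suffices to prove that it is equi-integrable. Equivalently, we must show that
$$\int_{S_k}h_k\to0\qquad\text{whenever }S_k\subset\Omega\text{ and }|S_k|\to0.$$

Extend $(u_k)$ to a bounded sequence in $W^{1,p}(\mathbb R^n;\mathbb R^m)$. Choose $2\le t_k\to\infty$ so slowly that $t_k^{2p}|S_k|\to0$. The interval $[t_k,t_k^2]$ has measure $\log t_k$ with respect to $d\lambda/\lambda$. By (5), it contains a level $\lambda_k$ for which $E_k=\{M_{u_k}>\lambda_k\}$ satisfies
$$\lambda_k^p|E_k|\le C/\log t_k.$$
Hence the sets $D_k=S_k\cup(E_k\cap\Omega)$ satisfy $\lambda_k^p|D_k|\to0$.

Let $v_k$ be the truncation of $u_k$ at level $\lambda_k$. The differences $v_k-u_k$ are bounded in $W^{1,p}$ and vanish, with their gradients, a.e. outside $E_k$. Since $|E_k|\to0$, Hölder's inequality shows that they tend weakly to $0$. Thus $v_k\rightharpoonup u$ in $W^{1,p}(\Omega;\mathbb R^m)$.

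Write $I(v)=\int_\Omega f(x,\nabla v)\,dx$. By (a), both $I(u_k)$ and $I(v_k)$ tend to $I(u)$. Since $h_k\ge0$ and $\nabla v_k=\nabla u_k$ a.e. in $\Omega\setminus D_k$,
$$
\begin{aligned}
0\le\int_{S_k}h_k\le\int_{D_k}h_k&=I(u_k)-I(v_k)+\int_{D_k}f(x,\nabla v_k)\,dx\\
&\le I(u_k)-I(v_k)+C\lambda_k^p|D_k|\longrightarrow0.
\end{aligned}
$$
This completes the proof of the theorem. ∎

**Remark 1.** The argument gives $\int_{D_k}h_k\to0$ without any sign condition. Since $|h_k|=h_k+2h_k^-$, it proves slightly more than (b): $h_k\rightharpoonup h$ in $L^1(\Omega)$ as soon as the negative parts $h_k^-$ are equi-integrable. This condition is also necessary, because weakly convergent sequences in $L^1$ are equi-integrable.

**Remark 2** (null Lagrangians are polynomials). Test maps supported inside a half-ball show that a null Lagrangian at the boundary is a null Lagrangian. If $N$ is a smooth null Lagrangian, every smooth $v$ solves the Euler–Lagrange equation $\operatorname{div}DN(\nabla v)=0$. Taking $v(y)=Fy+\frac12y_j^2e_i$ and evaluating the $i$-th equation at $y=0$ gives $\partial^2N/\partial F_{ij}^2(F)=0$. So $N$ is affine in each entry of $F$. This property passes to continuous null Lagrangians by mollification, and a function that is affine in each variable is a polynomial.

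## 4. A by-product: higher integrability up to a flat boundary

This section is not needed for the theorem. For $u:\Omega\to\mathbb R^{n-1}$ let
$$J(u)=\det(\partial_ju^i)_{i,j\le n-1}.$$
Inequality (4.1) of [KKK], left open there, is an $L\log L$ bound for $J(u)\ge0$ up to the part of the boundary where $\varrho=e_n$. For $n=2$ it fails even in the interior: take $u=u(x_1)$ with $0\le u'\in L^1\setminus L\log L$. For $n\ge3$ it follows from Lemma 2 by integrating over the levels, as in the truncation approach of [Sc]. Related global estimates for full Jacobians are in [HLMZ].

**Proposition.** *Let $n\ge3$ and $p=n-1$. Let $K\subset\overline\Omega$ be compact and at positive distance from $\{x\in\partial\Omega:\varrho(x)\ne e_n\}$. If $\|u\|_{W^{1,p}(\Omega)}\le1$ and $J(u)\ge0$ a.e., then*
$$\int_KJ(u)\log^+J(u)\,dx\le C(\Omega,K).$$

By homogeneity, the bound for $\|u\|_{W^{1,p}}=t$ is $Ct^p(1+\log^+t)$, which has the form asked for in [KKK].

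*Proof.* Call the distance $3d$, and let $K_r$ be the $r$-neighbourhood of $K$. If $z\in W^{1,p}(\mathbb R^n;\mathbb R^{n-1})$ vanishes outside $K_{2d}$, then
$$\int_\Omega J(z)\,dx=0.\tag{6}$$
Indeed, for smooth $z$ we have $J(z)=\sum_{j<n}\partial_j(z^1c_j)$, where the $c_j$ are the cofactors of the first row. The boundary term vanishes because $\varrho=e_n$ on $\partial\Omega\cap K_{3d}$. The general case follows by mollification.

Extend $u$ boundedly to $W^{1,p}(\mathbb R^n)$. Take $0\le\eta\in C_c^\infty(K_d)$ equal to $1$ near $K$, and put $w=\eta u$. Then
$$J(w)=\eta^pJ(u)+R,\qquad|R|\le C|u|\,(|u|+|\nabla u|)^{p-1}.$$
The Sobolev and Hölder inequalities give $\|R\|_{L^{n/(n-1)}}\le C$.

Outside $K_{2d}$ we have $M_w\le Cd^{-n}\|\nabla w\|_1\le\lambda_0$, for a constant $\lambda_0=\lambda_0(\Omega,K)\geq 1$. So for $\lambda\ge\lambda_0$, identity (6) applies both to $w$ and to its truncation $v$ at level $\lambda$. With $E_\lambda=\Omega\cap\{M_w>\lambda\}$, this gives $\int_{E_\lambda}J(w)=\int_{E_\lambda}J(v)$. Therefore
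$$\int_{K\cap E_\lambda}J(u)\le\int_{E_\lambda}\eta^pJ(u)=\int_{E_\lambda}\big(J(v)-R\big)\le C\lambda^p|E_\lambda|+C|E_\lambda|^{1/n}.$$
Integrate over $(\lambda_0,\infty)$ against $d\lambda/\lambda$. Using (5) and $|E_\lambda|\le C\lambda^{-p}$, we obtain
$$\int_KJ(u)\log^+(M_w/\lambda_0)\,dx\le C.$$
Since $J(u)\le M_w^p$ a.e. on $K$ and $\int_KJ(u)\le C$, the claim follows. ∎
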